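\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\baselineskip=15pt

\title{Degenerations of bundle moduli via theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas and Hurtubise showed that, when a curve acquires $s$ nodes, its moduli
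space of $\SL(n,\C)$ bundles degenerates to a $(\C^*)^{s(n-1)}$-quotient of a
space of framed parabolic bundles on the desingularisation, and that this is
also a degeneration of $\SU(n)$ representation spaces to a symplectic quotient
of an imploded space. We give a short proof, which treats all nodes at once
and uses only the theory of parabolic bundles with fixed weights. The limit is
the Proj of a ring of theta functions, and the two pictures are matched by
evaluating theta functions on flat connections. The total space in this
theorem is a topological space with complex fibres, and we show that in general
it cannot be made a complex space. The same fibres do form a flat holomorphic
family after a base change of order $2n$ at each node.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Verlinde formulae count theta functions on the moduli space of vector
bundles on a curve. In rank two, Jeffrey and Weitsman \cite{JW} found the same
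numbers by counting lattice points in a polytope attached to a decomposition
of the surface into trinions, and Hurtubise and Jeffrey \cite{HJ} produced a
toric variety with this polytope. One would like, in any rank, to reach such a
variety from the moduli space by degeneration.

The first step was taken by Biswas and Hurtubise in \cite{BH1}, and their later
work \cite{BH2} builds on it. They let the curve acquire nodes, and follow
the moduli space both as a space of $\SL(n,\C)$ bundles and as a space of
$\SU(n)$ representations. In each picture the limit is a torus quotient of a
space attached to the desingularised curve. Their proof, the only one we know,
passes through parabolic structures on a blow-up of the family of curves and a
fibred problem in geometric invariant theory, and is iterated over the nodes.
For the central fibre it relies on \cite{HJS2}, where a moduli space of framed
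parabolic sheaves, possibly with torsion, is constructed and identified with
the imploded space of \cite{HJS1}.

Our aim is to prove their theorem (Theorem \ref{main} below) without any of
these constructions, that of \cite{HJS2} included. We take the framed moduli
space to be the Proj of the ring of all parabolic theta functions. A framed
flat connection gives a point of it: evaluate each theta function, and multiply
by a monomial in the gaps between the parabolic weights. When two weights
merge, the monomials kill the coordinates that see what implosion forgets.
After sliding this point along its torus orbit to the correct value of the
moment map, we have the required homeomorphism. The inputs are the
Mehta--Seshadri theorem, the description of parabolic moduli by theta
functions for one weight at a time, and the moment map of a torus orbit.

The word ``family'' needs a comment. In \cite{BH1} the total space is
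defined topologically, through representations. Complex structures are then
put on the fibres, and in the transverse direction by isomonodromic
deformation. Theorem \ref{main} is a statement of this kind. No more can be
asked of this total space, since Proposition \ref{nogo} shows that it is not a
complex space. To obtain a degeneration in the sense of algebraic geometry one
must change the topology. Theorem \ref{flat} does so, and gives a flat
holomorphic family with the same fibres after a base change. We do not claim
that there is such a family without base change. Theorem \ref{flat} uses the
numerical factorisation rule, and so cannot serve to prove the Verlinde
formulae; Theorem \ref{main} does not use it.

Several of the ingredients have a history. The glueing in Section \ref{sympl}
follows \cite{BH1}, and is a group-valued form of the symplectic contraction of
\cite{HMM}. Our ring is the algebra of conformal blocks of Manon \cite{Ma}, who
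degenerated it, in two steps and without a comparison with flat connections,
to the ring of torus invariants used here. Its finite generation is due to Moon
and Yoo \cite{MY}, following Belkale and Gibney \cite{BG}; we include a direct
proof in the spirit of \cite{HK}. Its Proj is a master space in the sense of
Thaddeus \cite{Th}, and our monomials imitate the embedding of an imploded
cross-section in \cite{GJS}. Bundles on orbifold nodes were used for
degenerations in \cite{Fa,Ka,So,Ba}.

Section \ref{sympl} builds the family of representation spaces. Section
\ref{holo} gives the holomorphic description of its fibres and completes the
proof of the theorem. Section \ref{total}, which is not needed for that proof,
concerns complex structures on the total space.

\section{The symplectic family}\label{sympl}

\subsection{The curves}

Let $U$ be the unit polydisk with coordinates $t_1,\dots,t_s$, and let
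$\X\to U$ be a holomorphic family of connected projective curves $X_t$ of genus
$g$. As in \cite{BH1}, we suppose that $X_0$ has $s$ nodes, with disjoint
neighbourhoods
$$\{x_ey_e=t_e,\ |x_e|<2,\ |y_e|<2\},\qquad e=1,\dots,s,$$
outside which the family is smooth. Nodes may be separating. The smooth
curves lie over $U^*=\{t_1\cdots t_s\neq0\}$.

Call the part $|x_e|,|y_e|\le1$ of $X_t$ its $e$-th \emph{neck}. Removing the
interiors of the necks leaves a bundle of compact surfaces over $U$, with
boundary circles parametrised by the $x_e$ and $y_e$. As $U$ is contractible,
we can trivialise it, respecting these parametrisations. Every $X_t$ is then
the union of one fixed surface $\Sigma$ and $s$ necks.

\subsection{Framed connections}

Let $Y$ be a smooth projective curve, possibly disconnected, with a finite set
$P$ of marked points and a coordinate $x$ at each of them. Let $T$ be the
diagonal torus of $\SU(n)$, and
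$$\Delta=\Big\{\alpha\in\mathbb R^n\ \Big|\ \alpha_1\le\dots\le\alpha_n\le
\alpha_1+1,\ \sum\alpha_j=0\Big\}$$
the alcove. Putting $\alpha_{j+n}=\alpha_j+1$, its barycentric coordinates are
the gaps $a_i=\alpha_{i+1}-\alpha_i$, $i\in\Z/n$. We regard $\alpha$ as a
diagonal matrix, write $K_\alpha\subset\SU(n)$ for the centraliser of
$\exp(2\pi\sqrt{-1}\alpha)$, and put $K'_\alpha=[K_\alpha,K_\alpha]$. Thus
$K'_\alpha$ consists of the elements of $K_\alpha$ with determinant one on each
eigenspace, and $K_\alpha=TK'_\alpha$. A \emph{weight} is a point of
$\Delta^P$.

Let $Z(Y)$ be the set of isomorphism classes of flat $\SU(n)$ connections on
$Y\setminus P$, equipped with a weight $\alpha$ and, near each $p\in P$, a
frame $\epsilon_1,\dots,\epsilon_n$ in which the connection is
\begin{equation}\label{model}
d+\sqrt{-1}\,\alpha_p\,d\arg x .
\end{equation}
The frame is determined by its value at $x=1$, which can be changed by any
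element of $K_{\alpha_p}$. In terms of $\alpha$ and finitely many parallel
transport matrices, $Z(Y)$ is a compact space. The \emph{imploded space} $C(Y)$
is obtained from it by dividing each frame by $K'_{\alpha_p}$. By \cite{HJS1}
it is a stratified symplectic space, and $\alpha$ is a moment map for the
action of $T^P$ on the frames.

Now let $X$ be a curve with $r$ nodes and desingularisation $\widetilde X$,
marked at the points $p_e,p'_e$ over the nodes. A weight is \emph{symmetric} if
$a_{p'_e,i}=a_{p_e,-i}$ for all $e,i$; that is, $\alpha_{p'_e}$ is
$-\alpha_{p_e}$ in reverse order. The antidiagonal torus $T^r\subset T^P$
consists of the elements of the form
$(\diag(c_1,\dots,c_n),\diag(c_n,\dots,c_1))$ at each pair $p_e,p'_e$. The
symplectic quotient is
$$M(X)=C(\widetilde X)\git T^r=
\{z\in C(\widetilde X)\mid \alpha(z)\text{ is symmetric}\}/T^r .$$
For $X$ smooth, this is the space of $\SU(n)$ representations of $\pi_1(X)$.

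\subsection{Glueing}

Let $Z^=\subset Z(\widetilde X_0)$ be the set of points with symmetric weight.
Write $\alpha_e=\alpha_{p_e}$, and reverse the order of the frame at $p'_e$,
using a fixed antidiagonal matrix in $\SU(n)$. The connection near the two
points is then
$$d+\sqrt{-1}\,\alpha_e\,d\arg x_e\qquad\text{and}\qquad
d-\sqrt{-1}\,\alpha_e\,d\arg y_e .$$
These two expressions agree on $x_ey_e=t_e\neq0$. So we can restrict
$z\in Z^=$ to $\Sigma$ and extend it over the necks of $X_t$ by these formulae,
keeping the frames at the nodes that survive. This defines
$$G:Z^=\times U\longrightarrow \M:=\bigsqcup_{t\in U}M(X_t).$$
The map is onto, because any flat unitary connection on an annulus has the
form \eqref{model} in some frame. We give $\M$ the quotient topology.

\begin{proposition}\label{top}
The space $\M$ is Hausdorff and proper over $U$, and induces the usual topology
on each $M(X_t)$. Over $U^*$ it is homeomorphic to the relative moduli space of
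semistable $\SL(n,\C)$ bundles, in which isomonodromic deformations are
holomorphic sections.
\end{proposition}

\begin{proof}
We have $G(z,t)=G(z',t)$ exactly when $z'$ is obtained from $z$ by changing the
two frames at each node by a pair $\gamma,\gamma'\in K_{\alpha_e}$ with
\begin{equation}\label{rel}
\gamma=h\gamma'h^{-1}\ \text{ if }t_e\ne0,\qquad
\gamma^{-1}\gamma'\in K'_{\alpha_e}\ \text{ if }t_e=0 .
\end{equation}
Here $h=\exp(\sqrt{-1}\,\alpha_e\arg t_e)$ comes from parallel transport along
the neck from $x_e=1$ to $y_e=1$; the choice of $\arg t_e$ does not affect
conjugation by $h$ on $K_{\alpha_e}$. The first condition in \eqref{rel}
implies the second. Also $K_\beta\subset K_\alpha$ and
$K'_\beta\subset K'_\alpha$ for $\beta$ near $\alpha$. Hence the relation is
closed. As $Z^=$ is compact, the first sentence follows.

The relative moduli space exists by \cite{Si}. Over a contractible open set
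$V\subset U^*$, flat bundles form a holomorphic family parametrised by
${\rm Hom}(\pi_1(X_t),\SL(n,\C))\times V$. So isomonodromic sections are
holomorphic, and the map from $\M|_{U^*}$ to the relative moduli space is
continuous. It is bijective by \cite{NS} and proper, so it is a homeomorphism.
\end{proof}

Along a ray $\rho t$, $0<\rho\le1$, the connections $G(z,\rho t)$ are
isomonodromic, and they converge to $G(z,0)$. If all $\alpha_e$ are interior to
$\Delta$, then \eqref{rel} reads $\gamma=\gamma'\in T$ for every $t$. This
identifies open subsets of all the fibres, and does so symplectically: on a
neck every variation of the connection is a multiple of $d\arg x_e$, so only
$\Sigma$ contributes to the Atiyah--Bott form. Over real $t_e\geq0$ we have
$h=1$ and $\M$ is the model written in \cite{BH1}; elsewhere $h$ accounts for
the Dehn twists.

\section{Holomorphic description of the fibres}\label{holo}

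\subsection{Parabolic bundles with fixed weights}

We return to the marked curve $(Y,P)$. A \emph{type} $I$ is a choice of a
nonempty subset $I_p\subset\Z/n$ for each $p$. Types label the open faces
$\Delta_I$ of $\Delta^P$, on which $a_{p,i}>0$ exactly for $i\in I_p$.

A \emph{quasi-parabolic bundle of type $I$} is an $\SL(n,\C)$ bundle on
$Y\setminus P$ with extensions $E_{p,i}$ across $p$, for all integers $i$ whose
class lies in $I_p$, which in some local basis $\sigma_1,\dots,\sigma_n$ of
volume one take the form
\begin{equation}\label{chain}
E_{p,i}=\langle\sigma_{i+1},\dots,\sigma_{i+n}\rangle,\qquad
\sigma_{j+n}=x\sigma_j .
\end{equation}
Choosing one extension at each point turns this into an ordinary bundle with
fixed determinant and flags. A \emph{framing} is the collection of volume forms
$\sigma_{i+1}\wedge\dots\wedge\sigma_j$ on the successive quotients
$E_{p,i}/E_{p,j}$ given by such a basis. These are the framed parabolic bundles
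of \cite{HJS2,BH1}. When $0\notin I_p$, those papers add a torsion sheaf to
one of the $E_{p,i}$ to restore degree zero; we have no need of it.

Write $\fP_I$ and $\fF_I$ for the stacks of unframed and framed bundles, and
drop $I$ for full flags. They are smooth and connected, and
$\fF_I\to\fP_I$ is a torsor under a quotient of $T_\C^P$.

For $\alpha\in\overline{\Delta}_I$, give $\sigma_j$ the parabolic weight
$\alpha_{p,j}$. The bundle then has parabolic degree zero, and that of a
subbundle has the form $d+\sum_p\sum_{j\in J_p}\alpha_{p,j}$ with $d\in\Z$.
Only finitely many such functions vanish anywhere on $\Delta^P$. Their signs
cut the open faces into finitely many rational \emph{cells}. Semistability,
polystability and the associated graded bundle, all taken on each component of
$Y$, depend only on the cell of $\alpha$.

A point $z\in Z(Y)$ defines a framed bundle $F(z)\in\fF$, by taking the
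holomorphic basis $\sigma_j=|x|^{\alpha_{p,j}}\epsilon_j$ in \eqref{chain}. If
$\alpha(z)\in\Delta_I$, let $F_I(z)\in\fF_I$ be the result of forgetting the
other extensions. On the positive real axis, the $\sigma_j$ that span a
successive quotient of $F_I(z)$ are a common multiple of the $\epsilon_j$ that
span an eigenspace of the holonomy. So a change of frame in $K_{\alpha_p}$
preserves the extensions, and multiplies the volume forms by its determinants
on the eigenspaces. In particular $F_I(z)$ depends only on the class of $z$ in
$C(Y)$.

An \emph{index of level $k$} is an integer array $\lambda=(m_{p,i})$,
$i\in\Z/n$, with $\sum_im_{p,i}=k$ for every $p$. If $\lambda\ge0$ and $k>0$,
we read $\lambda/k$ as the barycentric coordinates of a weight. On $\fP$, let
$\Theta$ be the inverse determinant of cohomology of the bundle given by the
$E_{p,0}$, and put
$$L_\lambda=\Theta^k\otimes\bigotimes_{p\in P}\bigotimes_{i=1}^{n-1}
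\det(E_{p,0}/E_{p,i})^{m_{p,i}},\qquad R_\lambda=H^0(\fP,L_\lambda).$$
Moving $E_{p,i}$ between its two neighbours gives, through every point of
$\fP$, a projective line on which $L_\lambda$ has degree $m_{p,i}$. Hence
$R_\lambda=0$ unless $\lambda\ge0$.

Replacing $E_{p,0}$ by $E_{p,i}$ multiplies $\Theta$ by
$\det(E_{p,0}/E_{p,i})$. So if $\lambda$ is supported in $I$, then $L_\lambda$
descends to $\fP_I$. It has the same sections there, since the fibres of
$\fP\to\fP_I$ are products of flag varieties. The $L_\lambda$ of level zero
supported in $I$ are the line bundles associated to the torsor $\fF_I$. Those
of level $k$ therefore pull back to a single line bundle $\Theta^k$ on $\fF_I$,
and
\begin{equation}\label{sections}
H^0(\fF_I,\Theta^k)=\bigoplus R_\lambda
\qquad(\lambda\text{ of level }k,\text{ supported in }I)
\end{equation}
is the decomposition into eigenspaces for $T^P_\C$.

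We use two classical results, each about a single weight.

\begin{theorem}[\cite{MS,Bq}]\label{MS}
For $\alpha\in\Delta_I$, the $\alpha$-polystable objects of $\fP_I$ are those
underlying the $F_I(z)$ with $\alpha(z)=\alpha$. An isomorphism between two of
them is parallel for the flat connections.
\end{theorem}

\begin{theorem}[\cite{Pa}; {\cite[\S\S8--9]{Te}} in every genus]\label{theta}
The $R_\lambda$ are finite dimensional, and $R_0=\C$. If
$\lambda/k\in\Delta_I$, an object of $\fP_I$ is $\lambda/k$-semistable if and
only if some element of some $R_{d\lambda}$, $d>0$, is nonzero at it. The
resulting map from the semistable stack to $\Proj\bigoplus_dR_{d\lambda}$ is
the usual good quotient onto the projective moduli space; the closed points of
the semistable stack are the polystable bundles.
\end{theorem}

\subsection{All weights at once}

Let $R=\bigoplus_\lambda R_\lambda$, graded by level.

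\begin{lemma}\label{fg}
The ring $R$ is finitely generated.
\end{lemma}

\begin{proof}
Take a cell in $\Delta_I$ whose semistable stack $\mathfrak U\subset\fP_I$ is
nonempty, with moduli space $q:\mathfrak U\to N$. Every nonzero $R_\lambda$ has
$\lambda$ in the closed cone over one of these finitely many cells, so it is
enough to treat the $\lambda$ in this cone.

Objects of $\mathfrak U$ are also semistable at the vertices of the cell. By
Theorem \ref{theta} we can choose indices $\lambda_1,\dots,\lambda_m$ on the
edges of the cone such that $R_{\lambda_i}$ has no base point on $\mathfrak U$.
The maps to projective space factor through $N$, so $L_{\lambda_i}=q^*H_i$ with
$H_i$ generated by $R_{\lambda_i}$. Every index in the cone is
$\nu+\sum d_i\lambda_i$, with $d_i\geq0$ and $\nu$ in a finite set. The total
space of $\bigoplus H_i^{-1}$ is proper over $\bigoplus R_{\lambda_i}^*$, so
$$\bigoplus_{d_1,\dots,d_m\ge0}
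H^0\big(N,\,q_*L_\nu\otimes H_1^{d_1}\otimes\dots\otimes H_m^{d_m}\big)$$
is a finite module over ${\rm Sym}\bigoplus R_{\lambda_i}$. So is its submodule
$\bigoplus R_{\nu+\sum d_i\lambda_i}$.
\end{proof}

We define the \emph{framed parabolic moduli space} to be the projective variety
$$\cC=\cC(Y)=\Proj R .$$
Embed it by a basis $f_j\in R_{\lambda_j}$ of the part of $R$ of a sufficiently
divisible level $k$, and put $\beta_j=\lambda_j/k\in\Delta^P$. For
$y=[y_j]\in\cC$, set
$$\mu(y)=\frac{\sum|y_j|^2\beta_j}{\sum|y_j|^2},\qquad
W(y)=\text{convex hull of }\{\beta_j\mid y_j\neq0\}.$$
A rational weight lies in $W(y)$ exactly when some element of an $R_\lambda$
over that weight is nonzero at $y$. The positive real part $T_+$ of $T_\C^P$
acts by $y_j\mapsto\exp(\ell(\beta_j))\,y_j$, where $\ell$ runs over the real
affine functions. We recall two facts about torus orbits
\cite[\S4.2]{Fu}, \cite{At}. The moment map $\mu$ takes $T_+y$ bijectively onto
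the relative interior $W(y)^\circ$. And for a rational weight in $W(y)^\circ$,
the orbit $T^P_\C\,y$ is closed in the semistable set for that weight.

The name of $\cC$ is justified by the next lemma. Let $\cC_I$ be the set of $y$
with $W(y)^\circ\subset\Delta_I$. These strata partition $\cC$.

\begin{lemma}\label{strata}
The stratum $\cC_I$ is the moduli space, in the sense of a good quotient
$F\mapsto[F]$, of the framed bundles of type $I$ that are semistable for some
weight in $\Delta_I$. The polytope $W([F])$ is the set of weights in
$\overline\Delta_I$ for which $F$ is semistable. If $F$ is polystable for
$\alpha\in\Delta_I$, then $\alpha\in W([F])^\circ$.
\end{lemma}

\begin{proof}
The ring $R^I$ spanned by the $R_\lambda$ with $\lambda$ supported in $I$ is a
quotient of $R$, and $\cC_I$ is the union of the open sets $\Spec R^I_{(f)}$ of
$\Proj R^I$, for $f\in R_\lambda$ with support exactly $I$. By Theorem
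\ref{theta}, the corresponding open sets $\{f\ne0\}\subset\fF_I$ cover the
framed bundles in question. Moreover $\{f\neq0\}\subset\fP_I$ lies over an
affine open set of the moduli space, so it is the quotient stack of an affine
scheme by a reductive group. The same is true of $\{f\neq0\}\subset\fF_I$,
which is a torus torsor over it. A function on this set extends to $\fF_I$
after multiplication by a power of $f$, since $\fF_I$ is smooth and
quasi-compact outside codimension two (bound the Harder--Narasimhan polygon).
By \eqref{sections} its ring of functions is $R^I_{(f)}$. This proves the first
claim.

The two sets in the second claim are rational polytopes, and have the same
rational points by Theorem \ref{theta}. For the last claim, let
$\beta\in W([F])$. The stable summands of $F$ have $\beta$-degree zero, as
these degrees are nonpositive with sum zero. For small $\varepsilon>0$ they
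therefore remain stable of degree zero at
$\alpha+\varepsilon(\alpha-\beta)\in\Delta_I$. So every segment in $W([F])$
ending at $\alpha$ can be prolonged.
\end{proof}

Thus $\cC$ classifies the same objects, with the same stability condition, as
the space of \cite{HJS2} used in \cite{BH1}. We take it as our model, and do
not need to compare the two scheme structures.

\subsection{Comparison with flat connections}

Let $z\in Z(Y)$ have weight in $\Delta_I$. By Theorem \ref{MS} and Lemma
\ref{strata}, there is a unique point
$$\Psi(z)\in T_+[F_I(z)]\qquad\text{with}\qquad\mu(\Psi(z))=\alpha(z).$$
The following is the counterpart of the main result of \cite{HJS2}.

\begin{theorem}\label{homeo}
The map $\Psi$ induces a $T^P$-equivariant homeomorphism $C(Y)\to\cC(Y)$
which takes $\alpha$ to $\mu$.
\end{theorem}

\begin{proof}
The map is equivariant and factors through the compact space $C(Y)$, so we
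must show that it is continuous and bijective.

\emph{Continuity.} With $a^\lambda=\prod a_{p,i}^{m_{p,i}}$ and $0^0=1$, put
$$\phi_j(z)=a(z)^{\lambda_j}\,f_j(F(z)).$$
The transition functions of $F(z)$ are the restriction of a holomorphic family
in $\alpha$ and the parallel transport matrices. So the $\phi_j$ are continuous
in these parameters, once $\Theta$ is locally trivialised. If
$\alpha(z)\in\Delta_I$, the factor $a(z)^{\lambda_j}$ is zero unless
$\lambda_j$ is supported in $I$, and on those $\lambda_j$ it is the exponential
of an affine function of $\beta_j$. Hence $[\phi_j(z)]$ is a point of
$T_+[F_I(z)]$.

Suppose that $z_m\to z$ and $\Psi(z_m)\to y$; as $\cC$ is compact, it is enough
to show that $y=\Psi(z)$. There are affine functions $\ell_m$ with
$$\exp(\ell_m(\beta_j))\,\phi_j(z_m)\longrightarrow y_j\qquad\text{for all }j.$$
The numbers $\ell_m(\beta_j)$ are bounded above for $j$ in
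$J=\{j\mid\phi_j(z)\ne0\}$, and below for $j$ in $J'=\{j\mid y_j\ne0\}$. Now
$\alpha(z)=\mu(\Psi(z))=\mu(y)$ is a convex combination, with all coefficients
positive, both of the $\beta_j$ with $j\in J$ and of those with $j\in J'$. So
$\ell_m(\alpha(z))$ is bounded, and then so is $\ell_m(\beta_j)$ for each
$j\in J\cup J'$. Passing to a subsequence gives an affine $\ell$ with
$y_j=\exp(\ell(\beta_j))\phi_j(z)$ for all $j$. Therefore $y=\Psi(z)$.

\emph{Injectivity.} If $\Psi(z)=\Psi(z')$, the two points have the same weight,
say in $\Delta_I$, and $[c\,F_I(z)]=[F_I(z')]$ for some $c\in T_+$. Choose a
rational weight in the same cell, and a theta function $f$ over it which is
nonzero at this point of $\cC_I$. The underlying bundles are polystable, so are
closed points of $\{f\neq0\}\subset\fP_I$. Every framing of a closed point is
again closed, because its isomorphic framings form a coset of a closed subgroup
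of a torus. A good quotient separates closed points, so there is an isomorphism
$\varphi:c\,F_I(z)\to F_I(z')$.

By Theorem \ref{MS}, $\varphi$ is parallel, and hence so are the factors of its
polar decomposition $\varphi=u\varphi_+$. In the frames at $p$, both $\varphi$
and $\varphi_+$ have positive determinant on each eigenspace of the holonomy.
The unitary matrix $u$ therefore has determinant one on each eigenspace, and so
lies in $K'_{\alpha_p}$. Thus $u$ identifies $z$ and $z'$ in $C(Y)$.

\emph{Surjectivity.} Let $y=[F]\in\cC_I$ and $\alpha=\mu(y)\in W(y)^\circ$.
Then $F$ is $\alpha$-semistable, and by Theorem \ref{MS} its associated graded
bundle underlies $F_I(z)$ for some $z$ of weight $\alpha$. Put $y'=[F_I(z)]$.
By Lemma \ref{strata}, $W(y)^\circ$ and $W(y')^\circ$ are unions of cells and
contain $\alpha$, so both contain a rational weight $\lambda/k$ in the cell of
$\alpha$. The orbits of $y$ and $y'$ are then closed in the semistable set for
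this weight. They have the same image in the quotient
$\Proj\bigoplus_dR_{d\lambda}$ by Theorem \ref{theta}, so they coincide. After
changing the frames of $z$ by an element of $T^P$ we have $y\in T_+y'$, and so
$y=\Psi(z)$.
\end{proof}

\subsection{Nodal curves}

For a curve $X$ with $r$ nodes, put
$$\cM(X)=\cC(\widetilde X)\git T_\C^r
=\Proj\bigoplus_{\lambda\ {\rm symmetric}}R_\lambda ,$$
where $\lambda$ is symmetric if $m_{p'_e,i}=m_{p_e,-i}$ for all $e,i$. These
are the indices on which the antidiagonal torus acts trivially. By the
Kempf--Ness theorem \cite{Ki}, $\cM(X)$ is homeomorphic to the quotient by
$T^r$ of the set where $\mu$ is symmetric. In particular its points come from
the strata with $I_{p'_e}=-I_{p_e}$. On these, dividing by $T^r_\C$ replaces the
two framings at a node by an identification of the top exterior powers of
corresponding quotients. So $\cM(X)$ is the moduli space of what \cite{BH1}
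calls \emph{reduced symmetric framed doubly parabolic bundles}. For smooth $X$
it is the moduli space of semistable $\SL(n,\C)$ bundles.

\begin{theorem}[Biswas--Hurtubise]\label{main}
There is a proper family $\M\to U$ with the following two descriptions.
\begin{enumerate}
\item Holomorphically, its restriction to $U^*$ is the relative moduli space of
$\SL(n,\C)$ bundles, with isomonodromic deformations as holomorphic sections.
If $X_t$ has $r$ nodes, the fibre at $t$ is the projective variety
$$\cM(X_t)=\cC(\widetilde X_t)\git(\C^*)^{r(n-1)}$$
of reduced symmetric framed doubly parabolic bundles.
\item Symplectically, its fibre at $t\in U^*$ is the space of $\SU(n)$
representations of $\pi_1(X_t)$. If $X_t$ has $r$ nodes, the fibre at $t$ is
the symplectic quotient of the imploded space,
$$M(X_t)=C(\widetilde X_t)\git(S^1)^{r(n-1)}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{top} gives the family, together with (2) and the first
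sentence of (1). Theorem \ref{homeo} identifies the set where $\alpha$ is
symmetric with the set where $\mu$ is symmetric. Dividing by $T^r$ gives
$M(X_t)\cong\cM(X_t)$.
\end{proof}

For a disjoint union of curves $R$ is a Segre product, so $\cC$, like $C$, is a
product over the components. If $X_0$ is glued from $2g-2$ three-pointed
spheres $Y_v$, the central fibre is therefore
$$\Big(\prod_v\cC(Y_v)\Big)\git(\C^*)^{(3g-3)(n-1)}\ \cong\
\Big(\prod_vC(Y_v)\Big)\git(S^1)^{(3g-3)(n-1)} .$$

\section{Complex structures on the total space}\label{total}

\subsection{An obstruction}

The next result uses only the part of $\M$ over $0\le t<1$, and so applies
equally to the model of \cite{BH1}, or after a base change $t=\tau^m$.

\begin{proposition}\label{nogo}
Let $n\ge2$, and let $X_0$ be irreducible with one node. There is no structure
of complex space on $\M$ for which the inclusions of the fibres $\cM(X_t)$,
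$t\ne0$, are holomorphic.
\end{proposition}

\begin{proof}
Let $t\to0$ through positive values. Choose a basis of $H_1(X_t,\Z)$ consisting
of a cycle $\delta$ that crosses the neck once and of cycles in $\Sigma$. A
section $\omega_t$ of the relative dualising sheaf with nonzero residue at the
node has a period of order $\log t$ on $\delta$, and bounded periods on the
other cycles. Put $\eta_t=\omega_t/\int_\delta\omega_t$ and
$\xi=\diag(1,-1,0,\dots,0)$. Let $\nabla_t$ be an isomonodromic family of
diagonal flat connections, with trivial holonomy along $\delta$ and with weight
on the neck interior to $\Delta$. For $\zeta\in\C$, the flat unitary connections
$$\nabla_t+(\zeta\overline\eta_t-\overline\zeta\eta_t)\,\xi$$
have $(0,1)$ part holomorphic in $\zeta$, and so define holomorphic maps
$h_t:\C\to\cM(X_t)$. Their holonomy along $\delta$ is
$\exp((\overline\zeta-\zeta)\xi)$, and their other holonomies tend to those of
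$\nabla_t$. Hence $h_t$ converges locally uniformly in $\M$ to a map $h_0$ that
depends only on ${\rm Im}\,\zeta$. At interior weights the relation \eqref{rel}
remembers the trace of the holonomy along $\delta$, so $h_0$ is not constant on
any disk. It is thus not holomorphic, whereas a locally uniform limit of
holomorphic maps into a complex space is holomorphic.
\end{proof}

\subsection{Bundles on twisted curves}

Put $N=2n$, and let $U'\to U$ be the base change $t_e=\tau_e^N$. Replace each
neighbourhood $\{xy=\tau^N\}$ by the orbifold $[\{uv=\tau\}/\mu_N]$, where
$x=u^N$, $y=v^N$ and $\zeta\cdot(u,v)=(\zeta u,\zeta^{-1}v)$. This gives a
holomorphic map from $U'$ to the stack of twisted curves of genus $g$ whose
nodes all have order $N$. That stack is algebraic and smooth, and the smooth
curves are the complement of a divisor \cite{Ol}. Our construction will be
canonical, so we may carry it out over a smooth affine chart $S$ of this stack
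and then pull back to $U'$.

Put $w_j=2j-n-1$. Let $\pi:\fB\to S$ be the stack of $\SL(n,\C)$ bundles on the
twisted curves which have, near every node, a basis $\epsilon_1,\dots,\epsilon_n$
of volume one with each $u^{w_j}\epsilon_j$ invariant under $\mu_N$. This only
fixes the representation of $\mu_N$ on the fibre at the node, so it is an open
condition. It is symmetric in the two branches, as $w_{n+1-j}=-w_j$. Since
$H^2$ vanishes on a twisted curve, $\pi$ is smooth. Let $\Theta$ be the inverse
determinant of cohomology on $\fB$.

\begin{lemma}\label{fibre}
If $b\in S$ corresponds to a curve $X$ with $r$ nodes, then
$\fB_b=[\fF/T_\C^r]$, where $\fF$ is taken on $\widetilde X$. Moreover
$\bigoplus_{k\geq0}H^0(\fB_b,\Theta^k)=
\bigoplus_{\lambda\ {\rm symmetric}}R_\lambda$ as graded rings.
\end{lemma}

\begin{proof}
This is the correspondence between orbifold and parabolic bundles \cite{Bi}.
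On the $u$-branch, put $\sigma_j=u^{w_j}\epsilon_j$ in \eqref{chain}. An
invariant change of basis $(\gamma_{ij}(u))$ for the $\epsilon_j$ changes the
$\sigma_j$ by $(u^{w_j-w_i}\gamma_{ij})$. Since $0<|w_j-w_i|<N$ for $i\ne j$,
these are exactly the holomorphic matrices in $x$ that are lower triangular at
$x=0$, and the diagonal entries at the origin are unchanged. So a bundle on the
branch is a bundle with a full flag, and an eigenbasis at the origin is a
framing. The same holds on the $v$-branch, with the $\epsilon_j$ in reverse
order. Glueing the two fibres amounts to choosing both framings up to the
antidiagonal torus. This proves the first claim.

The invariant holomorphic sections on each branch form
$E_{p,\lfloor n/2\rfloor}$. The invariant part of the fibre at the node is
$E_{p,\lfloor n/2\rfloor}/E_{p,\lceil n/2\rceil}$. By the normalisation
sequence, $\Theta$ is the pull-back of $L_\nu$, where $\nu$ is the index of
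level one supported at $\lceil n/2\rceil$ at each $p_e$ and at
$\lfloor n/2\rfloor$ at each $p'_e$. This index is symmetric, so the second
claim follows by taking invariants in \eqref{sections}.
\end{proof}

\subsection{Extending theta functions}

The factorisation rule \cite{TUY}, with the identification of $R_\lambda$ with
a space of conformal blocks \cite{BL,Pa,LS}, says that for a nodal or smooth
curve of genus $g$ the sum of $\dim R_\lambda$ over the symmetric $\lambda$ of
level $k$ depends only on $g$, $n$ and $k$. So the geometric fibres of $\pi$
are smooth and connected, and all have the same number $m$ of independent
sections of $\Theta^k$. This is all that the next lemma uses.

\begin{lemma}\label{extend}
The sheaf $\cR_k=\pi_*\Theta^k$ is a vector bundle on $S$, with fibres
$H^0(\fB_b,\Theta^k)$.
\end{lemma}

\begin{proof}
Fix a closed point $b$, and choose $m$ points of $\fB_b$ at which evaluation of
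sections is bijective. Working \'etale locally on $S$, extend them to sections
$\rho_1,\dots,\rho_m$ of $\pi$, and trivialise $\Theta$ along these.

We claim that evaluation at the $\rho_i$ is injective on
$H^0(\fB_\eta,\Theta^k)$ for every point $\eta$ specialising to $b$. Realise the
specialisation by a discrete valuation ring with fraction field $\C(\eta)$.
Over this ring $\fB$ is regular, with integral special fibre. A nonzero element
of the kernel can therefore be multiplied by a power of the uniformiser so as
to be regular and nonzero on the special fibre. It still vanishes at the
$\rho_i$, which contradicts their choice.

At the generic point of $S$, evaluation is thus bijective. Let $f_1,\dots,f_m$
be the basis with $f_i(\rho_j)=\delta_{ij}$. These rational sections have poles
only along the preimages of finitely many prime divisors of $S$. If $f_i$ had a
pole over a divisor through $b$, its leading coefficient would contradict the
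claim at the generic point of that divisor. So the $f_i$ are regular over a
neighbourhood of $b$. They are independent on each fibre, hence a basis there,
and every section $f$ equals $\sum f(\rho_i)f_i$.
\end{proof}

\begin{theorem}\label{flat}
There is a flat, locally projective holomorphic family $\M'\to U'$ whose fibre
over $\tau$ is the variety $\cM(X_t)$, where $t_e=\tau_e^{2n}$. Over the smooth
curves it is the relative moduli space of $\SL(n,\C)$ bundles.
\end{theorem}

\begin{proof}
By Lemmas \ref{fibre} and \ref{extend}, $\cR=\bigoplus_{k\ge0}\cR_k$ is a flat
sheaf of algebras whose fibres are the coordinate rings of the $\cM(X)$. We
take $\M'$ to be the pull-back of $\Proj\cR$. It remains to check that $\cR$ is
finitely generated near each closed point $b$.

Over the open set $S^*$ of smooth curves, $\cR$ is the section ring of a
relatively ample line bundle on the relative moduli space \cite{Si,BL}, and so
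is finitely generated. By this and Lemma \ref{fg}, there is a $d$ such that
both $\cR|_{S^*}$ and the fibre of $\cR$ at $b$ are generated in degrees at most
$d$. Let $\cR'\subset\cR$ be the subalgebra generated in these degrees. By
Nakayama's lemma it has the same stalk at $b$ as $\cR$. The flat locus of
$\Spec\cR'\to S$ is open, $\C^*$-invariant and contains the vertex over $b$. So
after shrinking $S$, all the $\cR'_k$ are vector bundles. Shrink further, so
that every component of $S\setminus S^*$ passes through $b$. The determinant of
$\cR'_k\to\cR_k$ is nonzero on $S^*$ and at $b$, so its divisor is empty. Hence
$\cR'=\cR$.
\end{proof}

The family $\M'$ has the expected modular property. A bundle of the above type
on the twisted curves over $U'$ defines a holomorphic section of $\M'$, by
evaluation of theta functions, provided that it is semistable on the smooth
fibres and semistable for some symmetric weight on each nodal fibre.

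\end{document}
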